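\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,float}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\EA}{\operatorname{EA}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}{\mathbf 1}

\title{A Short Proof of the Optimal Matroid Prophet Inequality\\
  against Almighty Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

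\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the one-half matroid prophet inequality against
an almighty adversary, due to Abdi, Banihashem, Hajiaghayi, and Mittal.
The adversary picks the arrival order knowing all values, the algorithm
is deterministic, and the benchmark is the ex-ante relaxation.

Our prices are the gradient of a weighted sum of logarithms at its
maximum over the base polytope. An item is accepted if its value meets
its price and, with it, the accepted set still extends to a basis of
maximum total price. A first-order condition shows that this maximum
price is at least half the benchmark. A single inequality, valid for
every realization and every order, shows that the algorithm earns that
much in expectation. The proof needs neither a recursive decomposition
into minors nor a block-by-block analysis. The optimal guarantee for
matroid delegation and polynomial-time computability both carry over.
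\end{abstract}

\section{Introduction}

A matroid prophet inequality compares an online selector with a prophet
who knows every value. Items with independent random values arrive one
by one, and the selector must keep or discard each on the spot, holding
an independent set throughout. Half of the prophet's expected value is
attainable for one item~\cite{SC84} and for every matroid~\cite{KW12}.

The matroid result restricts what the arrival order may depend on. An
\emph{almighty adversary} chooses it after seeing all values, so the
event that an item is still available on arrival may be correlated with
its own value. Greedy contention resolution gives one quarter in this
model~\cite{FSZ21}. Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM26}
recently reached one half, and deduced the same factor for delegated
choice. Their proof repeatedly extracts and contracts a flat of highest
threshold, analyzes each resulting minor, and adds up the bounds.

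We replace that construction by the maximization of one smooth function,
and analyze the whole matroid at once. Beyond textbook preliminaries,
the argument consists of Lemma~\ref{lem:prices} and
Theorem~\ref{thm:master}, whose proofs together take less than a page.

\subsection{Our results}

Throughout, $M$ is a matroid on a finite set $E$. The values
$(X_i)_{i\in E}$ are independent, nonnegative, and almost surely finite,
with known laws $D=(D_i)$. The largest total value of an independent set
is $\OPT_M(X)$, and we assume $\E[\OPT_M(X)]<\infty$. The ex-ante
relaxation $\EA(M,D)$ is recalled in Section~\ref{sec:prelim}. We write
$\ALG(X,\pi)$ for the value collected under arrival order $\pi$.

\begin{theorem}[{\cite[Theorem 1.1]{ABHM26}}]\label{thm:prophet}
From $M$ and $D$ alone one can specify a deterministic online algorithm
for which
\[
 \E\Bigl[\min_{\pi}\ALG(X,\pi)\Bigr]
 \ \geq\ \frac12\EA(M,D)\ \geq\ \frac12\E[\OPT_M(X)].
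\]
\end{theorem}

As in~\cite{ABHM26}, the laws may have atoms and unbounded support, and
the algorithm is greedy with fixed thresholds in a fixed, stricter
matroid.

In delegation, an agent with additive utilities $Y_i$ sees $(X,Y)$ and
proposes a set. A principal, whose utilities are the $X_i$, has committed
to a menu of acceptable proposals and can check the values $X_i$ of
proposed items only. An acceptable proposal is implemented; otherwise
the outcome is empty. Let $\BR(X,Y)$ be the set of outcomes of the
agent's best responses.

\begin{theorem}[{\cite[Theorem 1.2]{ABHM26}}]\label{thm:delegation}
Some deterministic menu, depending only on $M$ and $D$, implements only
independent sets and satisfies
\[
 \E\Bigl[\min_{S\in\BR(X,Y)}\ \sum_{i\in S}X_i\Bigr]\ \geq\ \frac12\EA(M,D)
\]
whenever $0<Y_i<\infty$ almost surely for all $i$, however $Y$ is jointly
distributed with $X$.
\end{theorem}

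\paragraph{Optimality and computation.}
Neither constant can be improved, even in rank
one~\cite{SC84,KK18,BD21}. For rational finite-support laws our prices
can be computed exactly in polynomial time, after which an arrival costs
at most one independence query (Theorem~\ref{thm:implementation}).

\subsection{Related work and the role of the model}

\paragraph{The almighty adversary.}
To our knowledge, \cite{ABHM26} contains the only earlier proof of
Theorem~\ref{thm:prophet}. We keep one of its ideas and reprove it: an
eligible item that the \emph{other} eligible items do not span is
selected in every order, and being unspanned is independent of the
item's own value \cite[Lemma 5.1]{ABHM26}. Splitting the reward into
prices and excesses, and completing the accepted set from a reference
basis, are standard; see~\cite{KW12}.

\paragraph{Fixed thresholds for fixed orders.}
When the order is chosen before the values, Lee and Singla~\cite{LS18}
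obtain half of the ex-ante benchmark. Kalantarzadeh and
Pashkovich~\cite{KP26} do so with fixed thresholds and a stricter
matroid, which they build by extraction and contraction after reducing
to Bernoulli values. MacRury, Nuti, and Vondr\'ak~\cite{MNV26} treat
matchoids in the same Bernoulli setting, and their price construction is
the closest to ours. For one matroid, conditions (1)--(3) of their
Section~3 amount to parts (a) and (b) of Lemma~\ref{lem:prices}. They
obtain these from the subdifferential of a nonsmooth convex function of
the prices, and then analyze the blocks of a principal partition. We
obtain them from an ordinary derivative, use no blocks, and apply the
prices directly to the original values. The last point avoids the random
tie breaking of the Bernoulli reduction.

\paragraph{Logarithmic potentials.}
Reading prices off a weighted sum of logarithms is the method of
Eisenberg and Gale~\cite{EG59} and of proportional
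fairness~\cite{Kelly97}. Fujishige~\cite{Fuj80} showed that separable
optimization over a base polytope encodes a principal partition, which
explains why one maximization can stand in for a recursion. We use his
result only in Section~\ref{sec:implementation}.

\paragraph{Delegation.}
The passage from greedy prophet rules to menus is due
to~\cite{KK18,BD21,BHKS25}. Section~\ref{sec:delegation} follows the
direct argument in~\cite{ABHM26}.

\paragraph{Organization.}
Section~\ref{sec:techniques} motivates the prices, and
Section~\ref{sec:prelim} collects standard facts.
Sections~\ref{sec:prices} and~\ref{sec:reward} prove
Theorem~\ref{thm:prophet}. The last two sections treat delegation and
computation, and are not needed for that proof.

\section{Our approach and techniques}\label{sec:techniques}

\paragraph{Decide what the prices must balance.}
Suppose an optimal ex-ante solution selects item $i$ with probability
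$x_i$ and earns $w_i$ from it. Given prices $t_i$, let $K$ be the largest
price of a basis, and allow the algorithm to hold only subsets of bases
of price $K$. If $z$ is an average of such bases, then $K=\sum_i t_iz_i$,
and we regard $t_iz_i$ as the share of item $i$. The prices of the
accepted items turn out to cover the shares of all items that other
eligible items could block. From each remaining item we collect its
excess $(X_i-t_i)_+$, whose mean is at least $w_i-t_ix_i$. Every share is
therefore paid if
\[
 w_i-t_ix_i=t_iz_i,\qquad\text{that is,}\qquad t_i=\frac{w_i}{x_i+z_i}.
\]

\paragraph{Recognize a gradient.}
The requirement looks circular, since $z$ defines $t$ and must also be
optimal for $t$. But this $t$ is the gradient of
$\sum_i w_i\log(x_i+z_i)$, and a maximizer over a polytope is always
optimal for its own gradient. The factor one half comes from the same
formula: the benchmark equals $t\cdot x+t\cdot z$, and neither term
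exceeds $K$.

\paragraph{Let the prices define the constraint.}
The bases of price $K$ are bases of $M$, so feasibility is automatic.
They all have the same price, so items with different prices need no
separate treatment. This removes the subset thresholds, the uncrossing
of tight sets, the induction over contractions, the monotonicity of
thresholds, the feasibility proof for the direct sum, and the summation
over blocks in \cite[Lemmas 4.1, 4.2, and 5.2]{ABHM26}.

\section{Model and preliminaries}\label{sec:prelim}

\subsection{Matroid notation}

We write $r$ for the rank function of $M$, $A+i$ and $A-i$ for adding and
removing an item, and $v(A)=\sum_{i\in A}v_i$ for $v\in\R^E$. In any
matroid, closure is monotone, a maximal independent subset of a set has
the same closure as that set, and an independent set can be completed to
a basis using items of any given basis. We also use two classical
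theorems.
\begin{itemize}
\item \emph{Matroid polytope}~\cite{Edm70}. The set
$P(M)=\{x\in\R_{\geq0}^E: x(A)\leq r(A)\text{ for all }A\subseteq E\}$ is
the convex hull of the indicator vectors of the independent sets.
\item \emph{Symmetric exchange}~\cite{Bru69}. For bases $B,B'$ and
$i\in B\setminus B'$, there is $j\in B'\setminus B$ such that $B-i+j$ and
$B'-j+i$ are both bases.
\end{itemize}

\begin{lemma}[Folklore]\label{lem:face}
For $t\in\R^E$, the bases $B$ of $M$ that maximize $t(B)$ are the bases
of a matroid $M_t$ on $E$.
\end{lemma}

\begin{proof}
A symmetric exchange between two maximizers gives two bases with the same
combined weight, so both are maximizers. Hence the maximizers satisfy
the basis exchange axiom.
\end{proof}

\subsection{Values and arrival order}

Each item arrives once and reveals its value, and decisions are final.
The order $\pi$ may be any function of $X$. Loops contribute nothing to
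either benchmark, so we always reject them and delete them from $M$.
Then $\E X_i\leq\E[\OPT_M(X)]<\infty$ for every $i$. The minima whose
expectations we take range over finitely many independent sets, so they
are measurable and at most $\OPT_M(X)$.

\subsection{The ex-ante relaxation}

The benchmark $\EA(M,D)$ is the supremum of $\sum_i\E[X_ia_i(X_i)]$ over
measurable functions $a_i:\R_{\geq0}\to[0,1]$ with
$(\E a_i(X_i))_{i\in E}\in P(M)$. It is at least $\E[\OPT_M(X)]$: if
$I^*$ is an optimal independent set, with ties broken in a fixed order,
then $a_i(X_i)=\Prb(i\in I^*\mid X_i)$ is feasible and has that value.

The supremum is attained. Indeed, subject to $\E a_i(X_i)=q$, the best
$a_i$ selects the top $q$-quantile of $D_i$, fractionally at an atom. Its
value is the integral over $[1-q,1]$ of the quantile function of $D_i$,
which is continuous in $q$ because $\E X_i<\infty$, and $P(M)$ is compact.
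Fix an optimal family $(a_i)$ and put
\[
 x_i=\E a_i(X_i),\qquad w_i=\E[X_ia_i(X_i)].
\]
Thus $x\in P(M)$, $w(E)=\EA(M,D)$, and $x_i>0$ whenever $w_i>0$.

\section{Prices and selection rule}\label{sec:prices}

\subsection{Construction of the prices}

Let $Q$ be the convex hull of the indicator vectors of the bases of $M$.
The function
\[
 \Phi(z)=\sum_{i:\,w_i>0}w_i\log(x_i+z_i)
\]
is smooth on a neighborhood of the compact set $Q$. Fix a maximizer $z$
of $\Phi$ on $Q$, and a distribution $\mu$ on bases with
$z_i=\Prb_{B\sim\mu}(i\in B)$ for all $i$. Define
\[
 t=\nabla\Phi(z),\qquad K=\max\{t(B):B\text{ a basis of }M\}.
\]
Explicitly, $t_i=w_i/(x_i+z_i)$ if $w_i>0$, and $t_i=0$ otherwise.

\begin{lemma}\label{lem:prices}
The prices have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every basis in the support of $\mu$ has price $K$.
\item $t_ix_i+t_iz_i=w_i$ for every $i$.
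\item $K\geq\frac12\EA(M,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any basis $B$, moving from $z$ toward $\ind_B$ does not increase
$\Phi$, so $t(B)\leq t\cdot z$. Since $t\cdot z$ is the $\mu$-average of
$t(B)$, we get $t\cdot z=K$ and (a). Part (b) is the formula for $t_i$.
As $t\geq0$, every independent set has price at most $K$, and so
$t\cdot x\leq K$ for the point $x\in P(M)$. Summing (b) gives
$\EA(M,D)=t\cdot x+t\cdot z\leq2K$.
\end{proof}

\subsection{Online selection}

\begin{algorithm}[H]
\caption{Greedy selection within the bases of maximum price}
\label{alg:online}
Start with $S=\varnothing$. When $i$ arrives, add it to $S$ if and only
if $X_i\geq t_i$ and $S+i$ is contained in a basis of $M$ of price $K$.
\end{algorithm}

The second test asks whether $S+i$ is independent in $M_t$. Call the
items of $R=\{i:X_i\geq t_i\}$ \emph{eligible}. Let $\Acal(X)$ be the
family of subsets of $R$ that are independent in $M_t$, and let
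$\Acal_{\max}(X)$ consist of its maximal members. An eligible item that
cannot be added on arrival cannot be added later, since $S$ only grows.
Hence, in every order, the output lies in $\Acal_{\max}(X)$.

\section{Expected reward}\label{sec:reward}

\begin{theorem}\label{thm:master}
$\displaystyle\E\Bigl[\min_{S\in\Acal_{\max}(X)}X(S)\Bigr]\geq K$.
\end{theorem}

\begin{proof}
Take all closures in $M_t$, and let
\[
 C=\{i\in E: i\notin\cl(R-i)\}.
\]
Fix a realization and any $S\in\Acal_{\max}(X)$, so that $\cl(S)=\cl(R)$.

Every eligible $i\in C$ lies in $S$, for otherwise
$i\in\cl(R)=\cl(S)\subseteq\cl(R-i)$. All items of $S$ are eligible, so
\begin{equation}\label{eq:excess}
 X(S)-t(S)\ \geq\ \sum_{i\in C}(X_i-t_i)_+.
\end{equation}

Next let $B$ be in the support of $\mu$. By Lemma~\ref{lem:prices}(a) it
is a basis of $M_t$, so $S\cup J$ is a basis of $M_t$ for some
$J\subseteq B\setminus S$. The items of $J$ lie outside $\cl(S)=\cl(R)$,
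and hence in $C$. Thus $K=t(S)+t(J)\leq t(S)+t(B\cap C)$. Averaging over
$B\sim\mu$, with the realization still fixed, gives
\begin{equation}\label{eq:price}
 t(S)\ \geq\ K-\sum_{i\in C}t_iz_i.
\end{equation}

Add \eqref{eq:excess} and \eqref{eq:price}. The resulting lower bound
does not involve $S$, so
\begin{equation}\label{eq:pathwise}
 \min_{S\in\Acal_{\max}(X)}X(S)\ \geq\
 K+\sum_{i\in E}\ind_{\{i\in C\}}\bigl((X_i-t_i)_+-t_iz_i\bigr).
\end{equation}
The event $\{i\in C\}$ is determined by $R-i$ and is therefore
independent of $X_i$. Moreover, $0\leq a_i\leq1$ and
Lemma~\ref{lem:prices}(b) give
\[
 \E(X_i-t_i)_+\ \geq\ \E[(X_i-t_i)a_i(X_i)]\ =\ w_i-t_ix_i\ =\ t_iz_i.
\]
Every summand in \eqref{eq:pathwise} thus has nonnegative expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
Algorithm~\ref{alg:online} uses only $M$ and the fixed vector $t$, which
was chosen from $M$ and $D$. It makes no random choices, and its set is
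always contained in a basis of $M$. Its output is in $\Acal_{\max}(X)$
for every order, so Theorem~\ref{thm:master} and
Lemma~\ref{lem:prices}(c) yield
\[
 \E\Bigl[\min_\pi\ALG(X,\pi)\Bigr]\geq K\geq\frac12\EA(M,D)
 \geq\frac12\E[\OPT_M(X)].\qedhere
\]
\end{proof}

\section{Correlated delegation}\label{sec:delegation}

\begin{proof}[Proof of Theorem~\ref{thm:delegation}]
Let the principal accept exactly the proposals in $\Acal(X)$. Membership
can be checked from $M$, $t$, and the proposed items' values. The empty
set is in $\Acal(X)$, so every outcome is too. Because $Y>0$, the agent
strictly prefers a member of $\Acal(X)$ to each of its proper subsets.
Hence $\BR(X,Y)\subseteq\Acal_{\max}(X)$ in each realization, and
Theorem~\ref{thm:master} and Lemma~\ref{lem:prices}(c) apply.
\end{proof}

\section{Polynomial-time implementation}\label{sec:implementation}

\begin{theorem}\label{thm:implementation}
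Given an independence oracle for $M$ and explicitly listed rational
finite-support laws, the prices can be computed exactly in polynomial
time. After polynomial-time preprocessing, Algorithm~\ref{alg:online}
needs one oracle query per eligible arrival.
\end{theorem}

The two subsections below prove the theorem.

\subsection{Testing independence}

Let $\theta_1>\dots>\theta_m$ be the distinct prices. Put
$F_0=\varnothing$, $F_j=\{i:t_i\geq\theta_j\}$, and
$U_j=F_j\setminus F_{j-1}$. Every basis $B$ satisfies
\[
 t(B)=\theta_m\,r(E)+\sum_{j<m}(\theta_j-\theta_{j+1})\,|B\cap F_j|,
\]
and a greedy basis attains all the bounds $|B\cap F_j|\leq r(F_j)$ at
once. So $B$ has maximum price exactly when it meets each $F_j$ in a
basis of $F_j$. Equivalently,
\begin{equation}\label{eq:sum}
 M_t=\bigoplus_{j=1}^m\,(M|F_j)/F_{j-1}.
\end{equation}
Our rule therefore has the same form as the one in~\cite{ABHM26}, a direct
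sum of minors with one threshold on each, and their oracle simulation
applies. Store a basis $I_j$ of each $F_j$. For an arriving $i\in U_j$,
the set $S+i$ is independent in $M_t$ if and only if
$I_{j-1}\cup(S\cap U_j)\cup\{i\}$ is independent in $M$. Likewise, a
proposal is verified with one query for each $U_j$ that it meets.

\subsection{Computing the prices}

The ex-ante relaxation is a linear program with one variable $a_i(v)$
for each item $i$ and support value $v$. Separation over $P(M)$ is a
submodular minimization, so rational optimal $x$ and $w$ can be found in
polynomial time~\cite{GLS88}.

Let $E_+=\{i:w_i>0\}$; if it is empty, then $t=0$. We use the following
result~\cite{Fuj80,FI03}: for a rational polymatroid rank function given
by an oracle and positive rational weights $w_i$, the base $u$ minimizing
$\sum_i u_i^2/w_i$ can be found exactly in polynomial time. Apply it to
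the function $A\mapsto r(A)+x(A)$ on $E_+$. Its bases are the vectors
$x|_{E_+}+y$ with $y$ in the base polytope of $M|E_+$. For the minimizer
$u=x|_{E_+}+y$, set $t_i=w_i/u_i$ on $E_+$ and $t_i=0$ elsewhere.

By first-order optimality, $y$ is an average of bases of $M|E_+$ that
maximize the weights $-u_i/w_i=-1/t_i$. The derivation of \eqref{eq:sum}
is valid for any real weights and shows that the maximizing bases depend
only on how the weights are ordered. These bases therefore also
maximize $t$. Extending them to bases of $M$ adds only items of price
zero and gives bases of maximum price. Their average $z\in Q$ agrees with
$y$ on $E_+$, so $\nabla\Phi(z)=t$ and $t\cdot z\geq t\cdot z'$ for all
$z'\in Q$. Since $\Phi$ is concave, $z$ maximizes it, and $t$ is the price
vector of Section~\ref{sec:prices}.\qed

\paragraph{AI Use Statement.}
This paper was written by an AI system. Its proofs have not been checked
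in a proof assistant.

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{ABHM26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal matroid prophets against almighty adversaries and delegation.
arXiv:2611.30933, 2026.

\bibitem{BHKS25}
K.~Banihashem, M.~Hajiaghayi, P.~Krysta, and S.~Shin.
Delegated choice with combinatorial constraints. In \emph{EC}, 2025.

\bibitem{BD21}
C.~Bechtel and S.~Dughmi.
Delegated stochastic probing. In \emph{ITCS}, 2021.

\bibitem{Bru69}
R.~A. Brualdi.
Comments on bases in dependence structures.
\emph{Bull. Austral. Math. Soc.}, 1:161--167, 1969.

\bibitem{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87.
Gordon and Breach, 1970.

\bibitem{EG59}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: The pari-mutuel method.
\emph{Ann. Math. Statist.}, 30:165--168, 1959.

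\bibitem{FSZ21}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes with applications to Bayesian
selection problems. \emph{SIAM J. Comput.}, 50:255--300, 2021.

\bibitem{FI03}
L.~Fleischer and S.~Iwata.
A push-relabel framework for submodular function minimization and
applications to parametric optimization.
\emph{Discrete Appl. Math.}, 131:311--322, 2003.

\bibitem{Fuj80}
S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight
vector. \emph{Math. Oper. Res.}, 5:186--196, 1980.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{KP26}
S.~Kalantarzadeh and K.~Pashkovich.
Simple and almost non-adaptive $\frac12$-approximation for matroid
prophet inequalities. arXiv:2607.20269, 2026.

\bibitem{Kelly97}
F.~Kelly.
Charging and rate control for elastic traffic.
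\emph{European Trans. Telecommun.}, 8:33--37, 1997.

\bibitem{KK18}
J.~Kleinberg and R.~Kleinberg.
Delegated search approximates efficient search. In \emph{EC}, 2018.

\bibitem{KW12}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities. In \emph{STOC}, pages 123--136, 2012.

\bibitem{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet
inequalities. In \emph{ESA}, 2018.

\bibitem{MNV26}
C.~MacRury, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities and online contention resolution for matchoids.
arXiv:2609.20939, 2026.

\bibitem{SC84}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent
nonnegative random variables. \emph{Ann. Probab.}, 12:1213--1216, 1984.

\end{thebibliography}
\endgroup

\end{document}
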